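# Quadratic differentials as stability conditions: a short proof for collapsed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri, Möller, Qiu and So identified spaces of framed quadratic differentials with zeros of arbitrary order with spaces of stability conditions on Verdier quotients of 3-Calabi–Yau categories. Their proof defines the map on chambers and extends it across a stratification of the walls. We give a shorter proof that needs no stratification. The rotated chambers form an open cover, and an induction on a trivalent tree shows that the obvious maps on them agree on overlaps.

## 1. The theorem and what is new

### Setting

Let $\mathbf S$ be a compact connected oriented surface with marked points on its boundary, at least one on each component. It carries a set $\Delta$ of interior points, the *decorations*. Arcs join marked points and are taken up to isotopy in $\mathbf S\setminus\Delta$. A *triangulation* has exactly one decoration in each triangle. When $\Delta$ is ignored we say *undecorated*.

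Fix a triangulation $T_0$, and call a triangulation *principal* if it is reached from $T_0$ by flips. Let $\Gamma_T$ be the Ginzburg dg algebra of $T$, and put $\mathcal D=\operatorname{pvd}\Gamma_{T_0}$. A heart of $\mathcal D$ is *reachable* if it is obtained from the standard heart by simple tilts.

Let $\Sigma\subset\mathbf S$ be the subsurface to be collapsed. It may be disconnected and of any genus. The collapsed surface $\bar{\mathbf S}$ is obtained from $R=\mathbf S\setminus\Sigma$ by capping each frontier curve with a disc containing a *zero* of prescribed order $w\ge1$. As in [BMQS], $\bar{\mathbf S}$ is connected and has nonempty boundary. Adding to $\Sigma$ a small disc around each remaining decoration changes nothing. So we assume $\Delta\subset\Sigma$ and identify $R$ with the complement of the zeros.

A *mixed-angulation* $A$ cuts $\bar{\mathbf S}$ into polygons with one zero each, a zero of order $w$ lying in a $(w+2)$-gon. Viewed in $R$, it cuts $\mathbf S$ into *pieces*, each a component of $\Sigma$ with a collar. A triangulation containing $A$ is a *refinement* of $A$. We call $A$ *principal* if it has a principal refinement.

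The triangulation $T_0$ refines a mixed-angulation $A_0$. Let $\mathcal V=\mathcal D_3(\Sigma)$ be generated by the simples at the arcs of $T_0\setminus A_0$, and put
$$\bar{\mathcal D}=\mathcal D/\mathcal V,\qquad \Lambda=K_0(\bar{\mathcal D}),\qquad n=|A_0|.$$

Let $\mathrm{FQuad}$ be the manifold of $\bar{\mathbf S}$-framed quadratic differentials. All their poles have order at least three. A *saddle-free* differential, one with no horizontal saddle connection, determines a mixed-angulation. Let $\mathrm{FQuad}^\bullet$ be the union of the components in which a principal mixed-angulation occurs.

A heart $H$ of $\mathcal D$ is *$\mathcal V$-compatible* if $H\cap\mathcal V$ is a heart of $\mathcal V$ and a Serre subcategory of $H$. Let $\mathrm{Stab}^\bullet\subset\mathrm{Stab}(\bar{\mathcal D})$ be the union of the $\mathbb C$-orbits of the stability conditions whose heart is the image of a reachable $\mathcal V$-compatible heart. We assume $n\ge1$, since otherwise both spaces are points.

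**Theorem** (Barbieri–Möller–Qiu–So).

1. There is a $\mathbb C$-equivariant biholomorphism $K:\mathrm{FQuad}^\bullet\to\mathrm{Stab}^\bullet$.
2. There is a flat family of isomorphisms $\theta_q:\Lambda\to\widehat H_1(q)$ onto hat-homology, which identifies the central charge of $K(q)$ with the periods of $q$. So the covering that forgets the framing factors through a covering $\pi_0:q\mapsto(q,\theta_q)$ of components of the space of period-framed differentials.
3. $\mathrm{Stab}^\bullet$ is a union of connected components of $\mathrm{Stab}(\bar{\mathcal D})$.
4. Let $G$ be the group of liftable mapping classes, acting by liftable autoequivalences (§7), and let $G_K$ be the subgroup acting trivially on $\Lambda$. Then $K$ is $G$-equivariant and induces isomorphisms of orbifolds
$$\mathrm{FQuad}^\bullet/G\cong\mathrm{Stab}^\bullet/G,\qquad \pi_0(\mathrm{FQuad}^\bullet)\cong\mathrm{Stab}^\bullet/G_K .$$

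Part 1 is Theorem 1.1 of [BMQS]. Parts 2 and 4 are the supplements in their Theorem 7.2, and part 3 is their Corollary 7.3.

The last isomorphism in part 4 has two qualifications. First, I read their group $\mathcal Aut_K^\bullet$ as $G_K$. Their proof relates only liftable autoequivalences to mapping classes, and I prove nothing about other autoequivalences. Second, suppose there are exactly two zeros, of equal order, and no homeomorphism of $\Sigma$ exchanges the two frontier curves. Then the zeros must be labelled in the target of $\pi_0$. Section 7 shows why.

### Previous proofs

For simple zeros the theorem is due to Bridgeland and Smith [BS], and in framed form to King and Qiu [KQ2]. The proof in [BMQS] follows the strategy of [BS] and has three stages.

- It identifies the exchange graph of mixed-angulations with an exchange graph of quotient hearts, by lifting flips and tilts.
- It glues adjacent chambers along walls with one saddle trajectory.
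- It extends the map by induction over all deeper strata. This rests on the theorem that "walls have ends" [BMQS, §4.2], proved by surgery on ring and spiral domains and a case analysis of hat-homologous saddle connections.

Christ, Haiden and Qiu [CHQ] treat categories defined by perverse schobers, and refer to [BMQS, §4] for the extension step. Fan and Lu [FL] extend the exchange graph comparison to simple poles. Haiden, Katzarkov and Kontsevich [HKK] prove an analogous theorem for topological Fukaya categories, using a classification of their objects. I know of no earlier proof for $\bar{\mathcal D}$ that avoids the extension step.

### The new proof

The new ingredients are Lemma 2 and Proposition 4. They compare two saddle-free directions of a differential directly, even when infinitely many walls lie between them. This replaces all three stages: we never flip a mixed-angulation, glue along a wall or stratify the moduli space.

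The Bridgeland–Smith correspondence is not used. For poles of order at least three it is reproved as the case $\mathcal V=0$. Our main input is the arc–object dictionary (D1)–(D3) below. It predates [BMQS] and involves no differentials, stability conditions or quotients.

Several ideas are borrowed. The signed lengths in Lemma 2 are shear coordinates, as in [FT]. Keeping a heart between $H$ and $H[1]$ by choosing the direction of each tilt is familiar from cluster theory [KQ1]. Describing quotient hearts by the projectives of a partial triangulation is the viewpoint of Barbieri and Qiu [BQ].

## 2. Results used

**Flat surfaces** ([St], [BS, §3], [HKK, §2]). Let $\mathbb H$ be the open upper half-plane.

**(F1)** The group $\mathbb C$ acts by $t\cdot q=e^{-2\pi it}q$, carrying the framing along. For real $t$, the horizontal trajectories of $t\cdot q$ are the trajectories of $q$ in direction $\pi t$. As $t$ runs from $0$ to $1$, their ends move along the boundary, in the positive direction, from one marked point to the next. The differential $t\cdot q$ is saddle-free for all but countably many real $t$.

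**(F2)** The separatrices of a saddle-free $q$ cut the surface into horizontal strips and half-planes, with one zero on each boundary line. The midlines of the strips form its mixed-angulation $A$, and the half-planes correspond to the boundary edges. The strip of $\gamma\in A$ contains one saddle connection $s_\gamma$, of period $z_\gamma\in\mathbb H$. The set $U(A)$ of differentials with mixed-angulation $A$ is open, and $(z_\gamma):U(A)\to\mathbb H^A$ is biholomorphic.

**Hearts and stability conditions.**

**(H1)** Write $H\le H'\le H[1]$ if the objects of the heart $H'$ have $H$-cohomology only in degrees $-1$ and $0$. Then $(\mathcal T,\mathcal F)=(H\cap H',\,H\cap H'[-1])$ is a torsion pair in $H$, and $(\mathcal F[1],\mathcal T)$ is one in $H'$ [KQ1, §3]. In particular, each simple of $H'$ lies in $H$ or in $H[1]$.

**(H2)** Suppose $\mathcal V$ is generated by some simples of a finite-length heart $H$. Then the image of $H$ in the quotient is a finite-length heart, whose simples are the images of the remaining simples. The quotient functor is t-exact [AGH, Prop. 2.20].

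**(H3)** The central charge is a local biholomorphism on the Hausdorff manifold $\mathrm{Stab}$. The support inequality $\|[E]\|\le C|Z(E)|$, for semistable $E$, holds with a locally uniform constant [Br, Ba]. For real $t$, the point $t\cdot(Z,\mathcal P)$ has charge $e^{-\pi it}Z$ and heart $\mathcal P(t,t+1]$. For a finite-length heart $H$ with $n$ simples, the stability conditions on $H$ sending all simples into $\mathbb H$ form an open set $U(H)\cong\mathbb H^n$.

**Triangulations.** Any two undecorated triangulations are connected by flips (Hatcher [Ha]). We also use the following dictionary, due to Qiu [Q1, Q2] and Qiu–Zhou [QZ], building on Keller–Yang [KY]. We orient flips as in [CHQ], which matches the complex orientation. The pictures in [Q1, Q2, QZ] are the mirror images.

**(D1)** There is a bijection $T\mapsto H_T$ from principal triangulations to reachable hearts. The heart $H_T$ has finite length, with simples $S_{T,\gamma}$ for $\gamma\in T$.

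Let $\ell=ac$ be the diagonal of a quadrilateral $abcd$, labelled anticlockwise. The *forward flip* replaces $\ell$ by the arc homotopic to the path $b\to c\to a\to d$. The *backward flip* uses the path $b\to a\to c\to d$. They correspond to the forward and backward tilts at $S_\ell$. In either case $[S_\ell]$ changes sign, and $[S_\ell]$ is added to the class of the simple at each of the two sides used by the path, counted with multiplicity.

**(D2)** There is an injection $\gamma\mapsto P_\gamma$ from arcs of principal triangulations to isomorphism classes in $\operatorname{per}\Gamma_{T_0}$. For each principal $T$, a derived equivalence identifies $H_T$ with the standard heart of $\Gamma_T$, and the $P_\gamma$, $\gamma\in T$, with its indecomposable projectives. Thus
$$\dim\operatorname{Hom}(P_\gamma,X[k])=[\,H^k_T(X):S_{T,\gamma}\,]\qquad(X\in\mathcal D,\ \gamma\in T).$$

**(D3)** A *closed arc* is an embedded arc $\eta$ joining two distinct decorations. It determines an object $X_\eta\in\mathcal D$, up to shift, with
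$$\dim\operatorname{Hom}^\bullet(P_\gamma,X_\eta)=\operatorname{Int}(\gamma,\eta),$$
the geometric intersection number. In particular, if $\gamma^*$ is the closed arc dual to $\gamma\in T$, then $X_{\gamma^*}$ is a shift of $S_{T,\gamma}$.

*Remark.* That $P_\gamma$ depends only on $\gamma$ is the counterpart of the connectedness of refinements in [BMQS]. So that this step is not left inside a citation, here is their argument with a shorter ending.

Let principal triangulations $T,T'$ contain $\gamma$, and let $Y$ be $\mathbf S$ cut along $\gamma$. A flip does not change the projectives of the other arcs, so it suffices to connect $T$ to $T'$ by flips in $Y$. By Hatcher's theorem we may assume $T'=bT$ for a surface braid $b$ in $Y$. On any decorated surface, $T$ and $bT$ are connected by flips exactly when $b$ lies in the group generated by half twists [Q1, Remark 3.10]. Half twists are the meridians of the discriminant in the symmetric product $\operatorname{Sym}^k$ of the surface, whose fundamental group is $H_1$ for $k\ge2$. (For $k=1$ the surface is a triangle.) So the condition is that the strands of $b$ sum to zero in $H_1$. Since $H_1(Y)\to H_1(\mathbf S)$ is injective, it passes from $\mathbf S$ to $Y$.

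## 3. The quotient hearts

For a principal $T$ and a subset $A\subset T$, put
$$\mathcal V_A=\{X\in\mathcal D:\operatorname{Hom}^\bullet(P_\gamma,X)=0\text{ for all }\gamma\in A\}.$$
By (D2), this category is generated by the $S_{T,\delta}$ with $\delta\notin A$. Hence $\mathcal V=\mathcal V_{A_0}$, and $H_T$ is $\mathcal V$-compatible exactly when $\mathcal V_A=\mathcal V$ for some $A\subset T$.

**Lemma 1.**

(a) $\mathcal V_A=\mathcal V$ if and only if $A$ is a mixed-angulation.

(b) In that case the image $\bar H_A$ of $H_T$, and its simples $\bar S_{A,\gamma}$ for $\gamma\in A$, depend only on $A$.

(c) The heart $\bar H_A$ determines $A$.

*Proof.* (a) Let $A$ be a mixed-angulation. For $\delta\in T\setminus A$, the arc $\delta^*$ lies in a piece. It can therefore be isotoped into $\Sigma$, off $A_0$. So (D3) gives $\mathcal V_A\subset\mathcal V_{A_0}$, and symmetry gives equality.

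Conversely, let $\mathcal V_A=\mathcal V$. Then $|A|=\operatorname{rank}\Lambda=n$. By (D3), $A$ misses the arcs $\delta^*$ with $\delta\in T_0\setminus A_0$. Together with $\Delta$ these form a spine of $\Sigma$, so $A$ can be isotoped into $R$. (If $\Sigma$ contains a component of $\partial\mathbf S$, no arc of $A$ ends there, since it would cut off an undecorated disc.)

Cut $R$ along $A$. The regions have total Euler characteristic $\chi(R)+n=0$, as for $A_0$. Each has a polygonal boundary component, because $R$ is connected. Each also has a frontier curve, since otherwise it would be a union of undecorated triangles of $T$. So every region has $\chi\le0$, and hence is an annulus between a polygon and a frontier curve.

It remains to count the sides. Take the horizontal line field of a differential with simple zeros and triangulation $T$. Along a curve just inside the polygon, the field is tangent on the sides and makes one half-turn at each vertex. So its winding number on the frontier curve counts the sides. A flip changes the field only inside a disc with two decorations, and keeps the index at each of them. It therefore changes no winding number. Hence the polygon has as many sides as the corresponding polygon of $A_0$.

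(b) By (H2) and (D2), for $X\in\mathcal D$ with image $\bar X$,
$$\dim\operatorname{Hom}(P_\gamma,X[k])=[\,H^k(\bar X):\bar S_{A,\gamma}\,]\qquad(\gamma\in A).\tag{1}$$
These numbers determine the heart and its labelled simples, and the left side does not involve $T$.

(c) Let $\bar H_A=\bar H_{A'}$ and $\gamma'\in A'$. By (1), some $\gamma\in A$ satisfies $\dim\operatorname{Hom}(P_{\gamma'},X)=\dim\operatorname{Hom}(P_\gamma,X)$ for all $X\in\mathcal D$. A perfect $\Gamma_T$-module $P$ has a minimal model [P, Lemma 2.14], in which $P_\delta[k]$ occurs $\dim\operatorname{Hom}(P,S_{T,\delta}[k])$ times. Hence $P_{\gamma'}\cong P_\gamma$, and $\gamma'$ is isotopic to $\gamma$ in $\mathbf S\setminus\Delta$. No frontier curve bounds a disc there, so they are isotopic in $R$. ∎

For principal $A$ we now have a biholomorphism
$$\sigma:U(A)\to U(\bar H_A),\qquad \sigma(q)=(Z_q,\bar H_A),\qquad Z_q(\bar S_{A,\gamma})=z_\gamma .$$
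The main task is to show that these maps commute with rotation.

## 4. A lemma on a tree

Fix a principal triangulation $T$, and let $\tilde{\mathbf S}$ be the universal cover of $\mathbf S$. Take the graph dual to the lifted triangulation, and add a leg to the midpoint of each boundary edge. This is a trivalent tree. Its inner vertices are the lifted decorations, and its leaves are the midpoints. Give an edge dual to $\gamma\in T$ the *length* $[S_{T,\gamma}]\in K_0(\mathcal D)$.

Consider a path between boundary midpoints. Call it, and its homotopy class in $\mathbf S\setminus\Delta$, *straight* if each passage through a triangle of $T$ joins two different sides and cuts their common vertex off from the decoration. A lifted straight path follows a geodesic of the tree, passing each vertex on the inside of the turn. Therefore:

$(*)$ *Two distinct leaves are joined by exactly one straight path, up to homotopy avoiding the decorations.*

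Let $\rho$ be the homeomorphism, supported near $\partial\mathbf S$, that slides each marked point in the positive direction to the next midpoint.

Suppose all arcs of $\rho T'$ are straight, for some triangulation $T'$. The vertices $a,b,c$ of a lifted triangle of $\rho T'$ span a tripod in the tree, with centre $m(a,b,c)$. The three sides cancel along the legs of the tripod and leave a small loop around its centre. So the decoration in that triangle is $m(a,b,c)$.

For $\ell\in T'$, lift and orient $\rho\ell$. Let $u$ and $v$ be the decorations of the triangles on its right and left. Both lie on the geodesic that it follows. Let $\xi_\ell\in K_0(\mathcal D)$ be the *signed* length from $u$ to $v$ along this oriented geodesic. It is independent of the lift and of the orientation.

**Lemma 2.** Every undecorated triangulation underlies a principal triangulation $T'$ such that

(a) all arcs of $\rho T'$ are straight;

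(b) $H_T\le H_{T'}\le H_T[1]$;

(c) $[S_{T',\ell}]=\xi_\ell$ for all $\ell\in T'$.

*Proof.* First take $T'=T$. If $\gamma$ runs from $p$ to $p'$, then $\rho\gamma$ circles $p$ on the right of $\gamma$, crosses $\gamma$, and circles $p'$ on the left. So it is straight, and it runs along the dual edge from the right decoration to the left one. This gives (a)–(c).

By Hatcher's theorem, it remains to show that if $T'$ satisfies (a)–(c), then so does one of its two flips at any arc $\ell$. Lift the quadrilateral around $\rho\ell=ac$ to $abcd$, labelled anticlockwise. Then $u=m(a,b,c)$ and $v=m(a,c,d)$. As the tree is trivalent, the four leaves span an H-shaped subtree with bridge $[u,v]$. The length $\beta$ of the bridge is a nonempty sum of classes of simples of $H_T$. By planarity there are two cases.

```
  a           d          b           a
   \         /            \         /
    u---x---v              u---x---v
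   /         \            /         \
  b           c          c           d
     Case 1                 Case 2
```

*Case 1: the bridge separates $a,b$ from $c,d$.* Here $[S_{T',\ell}]=\xi_\ell=\beta$, so $S_{T',\ell}\in H_T$ by (H1). Take the forward flip.

For (a), draw the straight paths $bc$, $ca$, $ad$ through the midpoint $x$ of an edge of the bridge. The new arc is
$$b\to x\to c\to x\to a\to x\to d .$$
The excursions to $c$ and to $a$ cancel. This leaves the straight path $b\to x\to d$.

For (b), the new heart lies in the extension closure of $H_{T'}$ and $S_{T',\ell}[1]$. All these objects have $H_T$-cohomology in degrees $-1$ and $0$.

For (c), the new triangles $abd$ and $bcd$ have centres $u$ and $v$. The new arc $b\to d$ has $v$ on its right and $u$ on its left, so its signed length is $-\beta$. The centres adjacent to $ab$ and $cd$ are unchanged. The centre on the left of $b\to c$ advances from $u$ to $v$, and the centre on the left of $d\to a$ advances from $v$ to $u$. So each of these two sides gains $\beta=\xi_\ell$. This is the rule in (D1).

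*Case 2: the bridge separates $b,c$ from $a,d$.* Here $\xi_\ell=-\beta$, so $S_{T',\ell}\in H_T[1]$. Take the backward flip. The path $b\to a\to c\to d$ is straight by the same cancellation. The new heart lies in the extension closure of $H_{T'}$ and $S_{T',\ell}[-1]\in H_T$, which gives (b). The new arc has signed length $\beta$, the sides $ab$ and $cd$ each gain $-\beta=\xi_\ell$, and the other two sides are unchanged. This is again the rule in (D1). ∎

## 5. Rotation, and the proof of parts 1 and 2

We regard a saddle connection as a path in $R$ with its ends on $\Sigma$.

**Lemma 3.** Let $q\in U(A)$, and let $T$ refine $A$.

(a) Every non-horizontal trajectory running from a pole to a pole is straight for $T$.

(b) Let a non-horizontal saddle connection $s$ cross the arcs $\gamma_1,\dots,\gamma_k$ of $A$ in turn. Then $k\ge1$, and its period is $\pm\sum_j z_{\gamma_j}$. A lift of $s$ to $\tilde{\mathbf S}$ crosses exactly those lifted arcs of $A$ that separate its ends, once each.

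*Proof.* A non-horizontal line crosses completely every strip that it enters. So each passage through a polygon of $A$ meets exactly one separatrix, and cuts off the vertex at which that separatrix ends.

Push each passage close to that vertex. It then crosses the fan of $T$ at the vertex, cutting off a corner of each triangle. The trajectory in (a) begins and ends in half-planes, hence on boundary edges, so (a) follows.

The same description shows that a lift of $s$ never backtracks in the tree dual to the lifted arcs of $A$. This gives the last claim of (b). For the period, develop the strips crossed by $s$ into the plane. Consecutive strips share the zero on their common boundary line, so the vectors $z_{\gamma_j}$ add up to the period of $s$ oriented upwards. ∎

**Proposition 4.** Let $q\in U(A)$ and $t\cdot q\in U(A')$, with $0<t<1$. Then $A$ is principal if and only if $A'$ is. In that case $\sigma(t\cdot q)=t\cdot\sigma(q)$.

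*Proof.* **Step 1: the hearts.** Let $T$ be a principal refinement of $A$. By (F1), the arcs of $\rho A'$ are trajectories of $q$ in direction $\pi t$. They are straight by Lemma 3(a).

Triangulate the pieces of $A'$ in any way, ignoring the decorations, and apply Lemma 2 to the result. By $(*)$, the principal triangulation $T'$ so obtained contains $A'$. Thus $A'$ is principal. This argument is purely topological, and its mirror image proves the converse.

Since the quotient functor is t-exact, Lemma 2(b) gives
$$\bar H_A\le\bar H_{A'}\le\bar H_A[1].\tag{2}$$

**Step 2: the charges.** Let $\ell\in A'$. On its strip, choose a flat coordinate for $q$ in which $\rho\ell$ points in the direction $e^{\pi it}$. Let $s$ be the saddle connection crossing this strip from right to left, and let $p$ be its period. By definition,
$$Z_{t\cdot q}(\bar S_{A',\ell})=e^{-\pi it}p .$$

Lift to $\tilde{\mathbf S}$, and let $u,v$ be the decorations that define $\xi_\ell$. Each lifted piece of $\rho A'$ contains just one component of the preimage of $\Sigma$. So $s$ runs from the component containing $u$ to the component containing $v$. These components miss the lifts of $A$. By Lemma 3(b), the lifted arcs of $A$ crossed by $s$ are therefore exactly those dual to edges of $[u,v]$. The remaining edges of $[u,v]$ have length zero in $\Lambda$. Hence $Z_q(\xi_\ell)=\pm p$.

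To find the sign, take a point where $s$ crosses $A$, and the horizontal segment across the strip through that point. The line $\rho\ell$ crosses this segment upwards. So $u$ precedes $v$ along $\rho\ell$ exactly when $s$ also crosses it upwards, that is, when $p\in\mathbb H$. Thus $Z_q(\xi_\ell)=p$.

By Lemma 2(c), the $\xi_\ell$ map to the basis $[\bar S_{A',\ell}]$ of $\Lambda$. Therefore
$$Z_{t\cdot q}=e^{-\pi it}Z_q.\tag{3}$$

**Step 3: the stability conditions.** Let $\mathcal P$ be the slicing of $\sigma(q)$, and let $(\mathcal T,\mathcal F)$ be the torsion pair in $\bar H_A$ given by (2). By (3), nonzero objects of $\mathcal T$ have $Z_q$-phase in $(t,1)$, and those of $\mathcal F$ have phase in $(0,t)$. Since $\mathcal T$ is closed under quotients and $\mathcal F$ under subobjects, we get $\mathcal T\subset\mathcal P(t,1]$ and $\mathcal F\subset\mathcal P(0,t]$.

Hence $\bar H_{A'}\subset\mathcal P(t,t+1]$. Nested hearts of bounded t-structures are equal. Together with (3), this proves the proposition. ∎

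**Proof of part 1.** By (F1) and (F2), the open sets $t\cdot U(A)$ with $t\in\mathbb R$ cover $\mathrm{FQuad}$. Any two saddle-free points on an $\mathbb R$-orbit are linked by a chain of saddle-free points with steps shorter than $1$. So, by Proposition 4, the sets with $A$ principal are disjoint from those with $A$ not principal. Their union is therefore open and closed, and it equals $\mathrm{FQuad}^\bullet$. For the same reason,
$$K(q)=(-t)\cdot\sigma(t\cdot q)\qquad(t\in\mathbb R,\ t\cdot q\text{ saddle-free})$$
does not depend on $t$. The map $K$ commutes with rotation and scaling. It sends $t\cdot U(A)$ biholomorphically onto $t\cdot U(\bar H_A)$.

A small rotation moves any stability condition with heart $\bar H_A$ into $U(\bar H_A)$. By Lemma 1(a), the image of $K$ is thus $\mathrm{Stab}^\bullet$.

Finally, suppose $K(q)=K(q')$. After a common rotation, both differentials are saddle-free. By Lemma 1(c) they lie in the same $U(A)$, where $K$ is injective. ∎

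**Proof of part 2.** The group $\widehat H_1(q)$ is the anti-invariant homology of the canonical double cover, punctured at the poles and taken relative to the zeros. A saddle connection $s$ has a class $[s]$, the difference of its two lifts. We halve the usual periods, so that $[s]$ has the same period as $s$.

For $q\in U(A)$ the surface retracts onto the union of the $s_\gamma$, so their classes form a basis. Define $\theta_q[\bar S_{A,\gamma}]=[s_\gamma]$, with the sign that gives period $z_\gamma$. Extend $\theta$ to $t\cdot U(A)$ by parallel transport. On each of these open sets, the charge $Z_q$ of $K(q)$ equals $\mathrm{Per}_q\circ\theta_q$. The definitions agree on overlaps, because $\mathrm{Per}_q$ is injective for a dense set of $q$. The resulting map $\pi_0$ is a morphism of coverings, so it covers a union of components. ∎

## 6. Proof of part 3

Use $\theta$ to regard classes of saddle connections as elements of $\Lambda$.

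**Lemma 5.** Suppose the support inequality holds with constant $C$ on an open set $B\subset\mathrm{Stab}(\bar{\mathcal D})$. If $K(q)\in B$, then $\|[s]\|\le C|Z_q([s])|$ for every saddle connection $s$ of $q$.

*Proof.* Saddle connections persist under small deformations. So we may assume that classes with $\mathbb R$-proportional charges are proportional.

Suppose first that $s$ is not a loop at a simple zero. A piece with only one decoration is a triangle, so $s$ extends inside $\Sigma$ to a closed arc $\eta$. The image of $X_\eta$ in $\bar{\mathcal D}$ is nonzero, by (D3) and Lemma 3(b) applied in a saddle-free direction. Let $E_j$ be its Harder–Narasimhan factors for $K(q)$.

If $t\cdot q\in U(A)$ has strips of heights $h_\gamma$, then (1) and (D3) give
$$\sum_j\bigl|\operatorname{Im}e^{-\pi it}Z_q(E_j)\bigr|=\sum_{\gamma\in A}h_\gamma\operatorname{Int}(\gamma,\eta)\le\bigl|\operatorname{Im}e^{-\pi it}Z_q([s])\bigr| .$$
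Let $\pi t$ tend to the direction of $s$. It follows that each $Z_q(E_j)$ is parallel to $Z_q([s])$. So $[s]$ is proportional to $[E_j]$, and it inherits the inequality.

Now let $s$ be a loop at a simple zero. Its angles are $\pi$ and $2\pi$. On the side of angle $\pi$ it bounds a cylinder, of finite height since there are no double poles. The opposite boundary contains a different zero. Indeed, with only three prongs, the sole alternative is the other side of $s$, which has the wrong angle. The saddle connections crossing the cylinder between these two zeros have classes $[s_0]+k[s]$. Apply the first case to them, divide by $k$, and let $k\to\infty$. ∎

The set $\mathrm{Stab}^\bullet$ is open by part 1. Let $\tau$, with charge $Z$, lie in its closure. After a rotation we may assume, for $\alpha\in\Lambda$, that $\operatorname{Im}Z(\alpha)=0$ only if $Z(\alpha)=0$.

Choose a neighbourhood $B$ of $\tau$ as in Lemma 5, identified by the charge with a product of balls around $\operatorname{Re}Z$ and $\operatorname{Im}Z$. Take it so small that $\|Z'-Z\|<1/C$ on $B$. By Lemma 5,
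$$Z([s])\ne0\quad\text{for every saddle connection }s\text{ of every }q\in K^{-1}(B).\tag{4}$$

Pick $q'\in K^{-1}(B)$ with no vertical saddle connection. Then $K(q')$ lies in a set $(-\tfrac12)\cdot U(\bar H_{A'})$, whose charges are constrained only in their real parts. By uniqueness of path lifting, this set contains the point of $B$ with charge $\operatorname{Re}Z_{q'}+i\operatorname{Im}Z$. Write that point as $K(q'')$.

A horizontal saddle connection $s$ of $q''$ would have $\operatorname{Im}Z([s])=0$, hence $Z([s])=0$, contradicting (4). So $K(q'')$ lies in a set $U(\bar H_{A''})$, whose charges are constrained only in their imaginary parts. By path lifting again, this set contains $\tau$. Hence $\mathrm{Stab}^\bullet$ is closed. ∎

## 7. Proof of part 4

Let $g$ be a mapping class of the decorated surface that preserves the set of principal triangulations. It identifies $\Gamma_{T_0}$ with $\Gamma_{gT_0}$. By (D1) and (D2) it gives an autoequivalence $\Phi_g$ with
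$$\Phi_gS_{T,\gamma}=S_{gT,g\gamma}\qquad\text{for all principal }T.$$
This is the usual correspondence with the autoequivalences that preserve the principal component, modulo negligible ones ([BS, Thm. 9.9], [KQ2, §4]).

We have $\Phi_g\mathcal V=\mathcal V_{gA_0}$. By Lemma 1(a) and its proof, this equals $\mathcal V$ exactly when $g$ preserves $\Sigma$ up to isotopy. The mapping classes of $\bar{\mathbf S}$ induced by such $g$ form the liftable group $G$. The induced autoequivalences of $\bar{\mathcal D}$ are the liftable ones.

The equation $K(gq)=\Phi_gK(q)$ is immediate on each $U(A)$, and it extends by rotation. In particular, classes supported in $\Sigma$ act trivially on $\mathrm{Stab}^\bullet$, so $G$ acts there. The mapping class group acts properly discontinuously on $\mathrm{FQuad}$. Hence $K$ induces an isomorphism of the quotient orbifolds by $G$, and also by $G_K$.

It remains to identify $\mathrm{FQuad}^\bullet/G_K$ with the image of $\pi_0$. An element of $G$ preserves the period framing exactly when it lies in $G_K$. So let $g$ be any mapping class of $\bar{\mathbf S}$ with $q,gq\in\mathrm{FQuad}^\bullet$ and $g_*\theta_q=\theta_{gq}$. We must show that $g\in G$.

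Rotate so that $q\in U(A)$. Then $[\bar S_{gA,g\gamma}]=[\bar S_{A,\gamma}]$ for all $\gamma\in A$. By (1) and (D3), the paths $g(s_\gamma)$ and $s_\gamma$ cross each arc of $A$ equally often modulo $2$. They therefore have the same boundary modulo $2$. Since the $s_\gamma$ form a connected graph, $g$ either fixes every zero or exchanges the only two zeros. In both cases $g$ extends to a homeomorphism $\tilde g$ of $\mathbf S$ preserving $\Sigma$. The one exception is excluded by the labelling convention of §1.

Choose principal refinements $T\supset A$ and $T'\supset gA$. By Hatcher's theorem on each piece, flips of $T'$ outside $gA$ make it agree with $\tilde gT$ as an undecorated triangulation. The two then differ by a braid supported in $\Sigma$. After correction by this braid, $\tilde g$ sends $T$ to $T'$. So it preserves the principal triangulations, and $g\in G$. ∎

The labelling convention cannot be dropped. In genus zero with signature $(3,3,-4,-6)$, all periods are rational combinations of the two residues. So exchanging two nearby zeros by a half turn preserves the period framing. If one zero comes from a disc and the other from a subsurface of genus one, this exchange is not liftable.

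## References

- **[AGH]** B. Antieau, D. Gepner, J. Heller, *K-theoretic obstructions to bounded t-structures*, Invent. Math. 216 (2019).
- **[Ba]** A. Bayer, *A short proof of the deformation property of Bridgeland stability conditions*, Math. Ann. 375 (2019).
- **[BMQS]** A. Barbieri, M. Möller, Y. Qiu, J. So, *Quadratic differentials as stability conditions: collapsing subsurfaces*, J. reine angew. Math. 810 (2024); arXiv:2212.08433.
- **[BQ]** A. Barbieri, Y. Qiu, *Verdier quotients of Calabi–Yau categories from quivers with potential*, arXiv:2411.00207.
- **[Br]** T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).
- **[BS]** T. Bridgeland, I. Smith, *Quadratic differentials as stability conditions*, Publ. Math. IHÉS 121 (2015).
- **[CHQ]** M. Christ, F. Haiden, Y. Qiu, *Perverse schobers, stability conditions and quadratic differentials I*, arXiv:2303.18249.
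- **[FL]** L. Fan, S. Lu, *Categorical realization of collapsing subsurfaces and perverse schobers*, arXiv:2510.00104.
- **[FT]** S. Fomin, D. Thurston, *Cluster algebras and triangulated surfaces. Part II: Lambda lengths*, Mem. Amer. Math. Soc. 255 (2018).
- **[Ha]** A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).
- **[HKK]** F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017).
- **[KQ1]** A. King, Y. Qiu, *Exchange graphs and Ext quivers*, Adv. Math. 285 (2015).
- **[KQ2]** A. King, Y. Qiu, *Cluster exchange groupoids and framed quadratic differentials*, Invent. Math. 220 (2020).
- **[KY]** B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011).
- **[P]** P.-G. Plamondon, *Cluster characters for cluster categories with infinite-dimensional morphism spaces*, Adv. Math. 227 (2011).
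- **[Q1]** Y. Qiu, *Decorated marked surfaces: spherical twists versus braid twists*, Math. Ann. 365 (2016).
- **[Q2]** Y. Qiu, *Decorated marked surfaces (part B): topological realizations*, Math. Z. 288 (2018).
- **[QZ]** Y. Qiu, Y. Zhou, *Decorated marked surfaces II: intersection numbers and dimensions of Homs*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1411.4003.
- **[St]** K. Strebel, *Quadratic Differentials*, Springer, 1984.
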